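\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Ifin}{\I_\circ^{\mathrm{fin}}}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\U^\imath}
\newcommand{\Ub}{\U_\bullet}
\newcommand{\dU}{\dot{\U}}
\newcommand{\dUi}{\dot{\U}^\imath}
\newcommand{\wb}{w_\bullet}
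\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\TT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\check E}
\newcommand{\cK}{\mathcal K}
\newcommand{\tD}{\widetilde D}
\newcommand{\sA}{\mathsf A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Closed formulas for relative braid group symmetries]{Closed formulas for relative braid group symmetries on $\mathrm{i}$quantum groups of arbitrary type and their modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang gave explicit rank one formulas for the relative braid group symmetries on integrable modules over quasi-split iquantum groups, and asked for such formulas beyond the quasi-split type. We answer this question for all generalized Satake diagrams of symmetrizable Kac-Moody type and all parameters $\vs_i$. Three formulas cover all rank one types. They involve only idivided powers and Lusztig's operators at black nodes, and their coefficients are signed monomials. We also give closed formulas for the inverse operators and for the induced action on the modified iquantum group. Integrality and the braid relations are read off from the formulas.
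\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Quantum symmetric pairs $(\U,\Ui)$ were constructed by Letzter \cite{Let99} in finite type and by Kolb \cite{Ko14} in Kac-Moody type. They are attached to Satake diagrams $(\I=\I_\circ\sqcup\I_\bullet,\tau)$, and the iquantum group $\Ui$ is called quasi-split when there are no black nodes. Kolb and Pellegrini \cite{KP11} predicted that the braid group of the relative Weyl group acts on $\Ui$. Wang and Zhang \cite{WZ23} proved this in finite type by combining Lusztig's symmetries with rank one quasi $K$-matrices, and Zhang \cite{Z23} treated the quasi-split Kac-Moody type. The resulting operators on modules are built from elements of $\U$, so they are defined only on $\U$-modules.

Lusztig's own operators are series in divided powers, which can be applied to any integrable module. Wang and Zhang \cite{WZ25} found such series for the three quasi-split types of rank one; the split one has since been categorified \cite{BSW26}. This solved the quasi-split case of the following problem.

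\begin{problem}[{\cite[Problem 1.1]{WZ25}}]\label{prob}
Express the relative braid group symmetries by rank one formulas which apply to every integrable $\Ui$-module and to the modified iquantum group, and which respect the $\Z[q,q^{-1}]$-forms.
\end{problem}

The rank one types with black nodes are AII, AIV, BII, CII, DII and FII. Finding explicit formulas for them is singled out as an open question in \cite{WZ25}.

\subsection{Goal}

We find these formulas, in a form that does not use the classification. Apart from the split formula, only two are needed. The setting is that of generalized Satake diagrams \cite{RV20} of symmetrizable Kac-Moody type. As in \cite{WZ23,WZ25}, the generators of $\Ui$ at the white nodes are
\[
B_k=F_k+\cE_k,\qquad \cE_k=\vs_k\,T_{\wb}(E_{\tau k})K_k^{-1}\qquad(k\in\I_\circ);
\]
the additional parameters $\kappa_k$ of \cite{BW18} are not considered.

\subsection{The rank one formulas}\label{sec:formulas}

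For a white node $k$ put
\[
\alpha_k'=\wb\alpha_{\tau k},\qquad h_k'=\wb h_{\tau k},\qquad \gamma_k=\langle h_k,\alpha_k'\rangle ,
\]
and let $u_k$ be the shortest element of $W_\bullet$ with $u_k\alpha_k=\wb\alpha_k$. Call $k$ \emph{split} if $\alpha_k'=\alpha_k$. At a split node we use the usual idivided powers $B_{k,p}^{(n)}$, where $p$ is a parity. At any other white node we use
\begin{equation}\label{eq:D}
D_k^{(n)}=\sum_{f+x=n}q_k^{fx}F_k^{(f)}\cE_k^{(x)},\qquad \cE_k^{(x)}=\cE_k^{\,x}/[x]_k! .
\end{equation}
This is an element of $\Ui$. It equals $B_k^n/[n]_k!$ if $\tau k\ne k$, and in general it is a $q$-Hermite polynomial in $B_k$ (Lemma~\ref{lem:D}).

Let $\Ifin$ be the set of white nodes $i$ for which $J_i=\I_\bullet\cup\{i,\tau i\}$ is of finite type. Let $i\in\Ifin$ and $u=u_i$. Then $\gamma_i\in\{2,0,-1\}$. Put $H_i=h_i$ if $\gamma_i=2$, and $H_i=h_i+h_i'$ otherwise. For an iweight $\zeta=\overline\la$, put $\nu=\langle h_i-h_i',\la\rangle$ and let $p\in\{0,1\}$ be the parity of $\langle H_i,\la\rangle$. Both depend only on $\zeta$. We define an operator $\bt_i$ on any integrable $\Ui$-module $M$ by the following formulas for $v\in M_\zeta$.

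\medskip
\noindent$\boxed{\text{(i) }\gamma_i=2}$\quad With $\varpi_i=-q_i^2\vs_i$,
\begin{equation}\label{eq:t1}
\bt_iv=(q_i\vs_i)^{-p}\sum_{s\ge0}(-\vs_i)^{-s}B_{i,p}^{(2s+p)}v .
\end{equation}
$\boxed{\text{(ii) }\gamma_i=0}$\quad With $\varpi_i=-q_i\vs_i$,
\begin{equation}\label{eq:t2}
\bt_iv=\varpi_i^{-\lceil\nu/2\rceil}\sum_{b-a=\nu}(-q_i)^b\,\vs_i^{-a}\,D_{\tau i}^{(a)}\,T_u\,D_i^{(b)}v .
\end{equation}
$\boxed{\text{(iii) }\gamma_i=-1}$\quad With $\varpi_i=q_i\vs_i\vs_{\tau i}$ and $d=a-b+\nu$,
\begin{equation}\label{eq:t3}
\bt_iv=\varpi_i^{-\lceil\nu/2\rceil}\sum_{a,b\ge0}(-1)^dq_i^{\frac{d(d+1)}2+a+2b}\vs_i^{-a}\vs_{\tau i}^{\nu-b}\,
D_i^{(a)}\,T_{u^{-1}}\,D_{\tau i}^{(a+b)}\,T_u\,D_i^{(b)}v .
\end{equation}

Here $T_u$ and $T_{u^{-1}}$ are products of Lusztig's operators at black nodes, so they act on $M$. Formula (ii) covers the types AIII$_{11}$, AII, BII and DII. Formula (iii) covers AIV, CII and FII. The elements $u$ are listed in Section~\ref{sec:table}. Formula (i), and the case $u=1$ of (ii) and (iii), are the formulas of \cite{WZ25} up to a scalar depending on $\zeta$.

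Let $\br_i$ be the relative simple reflection and $\Upsilon_i$ the rank one quasi $K$-matrix (see \S\ref{sec:K}). Put
\[
\chi_i(\la)=\varpi_i^{-\lceil\langle H_i,\la\rangle/2\rceil},
\]
and let $\chi_i$ act on the $\la$-weight space of a $\U$-module by this scalar.

\begin{alphatheorem}[Theorems~\ref{thm:inverse} and \ref{thm:K}]\label{thm:A}
Let $i\in\Ifin$. The operator $\bt_i$ is invertible on every integrable $\Ui$-module, and its inverse is given by \eqref{eq:s1}--\eqref{eq:s3}. On every integrable $\U$-module,
\[
\bt_i=T_{\br_i}\,\chi_i\,\Upsilon_i^{-1}.
\]
\end{alphatheorem}

For balanced parameters and a suitable square root, $T_{\br_i}\chi_i\varpi_i^{p/2}$ is the rescaled Lusztig operator of \cite{WZ23}. Thus $\varpi_i^{p/2}\bt_i$ is a closed formula for the symmetry $\TT''_{i,+1}$ defined there.

\subsection{Formulas on the modified iquantum group}

\begin{alphatheorem}[Theorems~\ref{thm:aut} and \ref{thm:ranktwo}]\label{thm:B}
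Let $i\in\Ifin$. There is a unique automorphism $\TT_i$ of $\dUi$ such that $\bt_i(xv)=\TT_i(x)\,\bt_iv$ for all $x\in\dUi$ and all vectors $v$ in integrable $\Ui$-modules. If $i$ is not split, its values on all generators, and on $D_j^{(n)}\one_\zeta$ for all non-split white $j\ne i,\tau i$, are given by the finite formulas \eqref{eq:gen} and \eqref{eq:ranktwo}.
\end{alphatheorem}

In finite type, the values on generators were computed diagram by diagram in \cite{WZ23}. For nodes without black neighbors, including split nodes, see \cite{Z23,WZ25}.

If $\vs_k\in\pm q^{\Z}$ for all $k$, every summand of \eqref{eq:t1}--\eqref{eq:t3} is integral. Hence $\bt_i$ and $\TT_i$ preserve integral forms, which completes the solution of Problem~\ref{prob}. The operators $\varpi_i^{p/2}\bt_i$ always satisfy the braid relations. The integral operators $\bt_i$ do so provided that $\varpi_i=\varpi_j$ whenever $\br_i\br_j$ has odd order. This condition holds if isomorphic rank one subdiagrams carry the same parameters.

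\subsection{The approach}

The operator $T_u$ turns the raising part of the idivided power on its left into the Chevalley generator $E_i$. It then meets the powers of $F_i$ on the right of $T_u$, and the sum collapses by an identity in quantum $\mathfrak{sl}_2$. This shows that $\bt_i$ is triangular with leading term $T_{\br_i}\chi_i$. All further identities are tested on vectors killed by the nilradical, where only the leading term survives.

Several ingredients come from earlier work. A version of the $\mathfrak{sl}_2$ identity is used in \cite[\S4.3]{WZ25}, and the comparison with Lusztig's symmetries is reduced there to highest weight vectors. The fact that our test vectors suffice is essentially due to Watanabe \cite{Wat24}. Ordered sums like \eqref{eq:D} occur in Bao and Wang's construction of idivided powers \cite[\S5]{BW21}. For the role of $q$-Hermite polynomials and of the adjoint action in the iSerre relations, see \cite{CKY20} and \cite{Car23}.

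\subsection{Organization}

Section~\ref{sec:prelim} contains the preliminaries, including a uniform reduced expression for $\br_i$. In Section~\ref{sec:rankone} we prove the triangularity of $\bt_i$ and compute its inverse. Section~\ref{sec:comp} relates $\bt_i$ to $\dUi$ and to the quasi $K$-matrix, and Section~\ref{sec:ranktwo} gives the rank two formulas. Integral forms and braid relations are treated in Section~\ref{sec:int}, and the rank one data are tabulated in Section~\ref{sec:table}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and prove the facts on relative reflections, idivided powers and integrable modules that are needed later.

\subsection{Quantum groups}

Let $\U$ be the quantum group over $\Q(q)$ of an $X$-regular and $Y$-regular root datum $(Y,X,\dots)$ of type $(\I,\cdot)$, as in \cite{Lus93}. The simple roots and coroots are $\alpha_j$ and $h_j$, and we write $K_j$ for Lusztig's $\widetilde K_j$. The coproduct is given by $\Delta(E_j)=E_j\otimes1+K_j\otimes E_j$ and $\Delta(F_j)=1\otimes F_j+F_j\otimes K_j^{-1}$. Divided powers of negative order are $0$. A vector of weight $\la$ is said to have $h$-weight $\langle h,\la\rangle$. The algebras $\U$ and $\dU$ act faithfully on the family of all integrable $\U$-modules.

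We write $T_j=T''_{j,+1}$, both on $\U$ and on integrable modules. If $v$ has $h_j$-weight $n$, then by \cite[2.2(b)]{Lus09} and \cite[23.1.3]{Lus93}
\begin{gather}
T_jv=\sum_{a-b=n}(-q_j)^aF_j^{(a)}E_j^{(b)}v,\qquad
T_j^{-1}v=\sum_{a-b=n}(-q_j)^{-b}F_j^{(a)}E_j^{(b)}v,\label{eq:T}\\
E_j^{(a)}F_j^{(b)}v=\sum_{t\ge0}\qbinom{a-b+n}{t}_jF_j^{(b-t)}E_j^{(a-t)}v.\label{eq:EF}
\end{gather}
We also use the following facts; see \cite[37.1.3, 5.3.4]{Lus93} and \cite[8.20]{Ja96}:
\begin{gather}
T_j(F_j)=-K_j^{-1}E_j,\qquad T_j^{-1}(E_j)=-K_j^{-1}F_j,\qquad T_j^{-1}(F_j)=-E_jK_j,\label{eq:TEF}\\
T_w(E_j)=E_k,\quad T_w(F_j)=F_k\qquad\text{if }w\alpha_j=\alpha_k,\label{eq:simple}\\
T_j(v\otimes v')=T_jv\otimes T_jv'\qquad\text{if }E_jv'=0.\label{eq:tensor}
\end{gather}

\subsection{The iroot datum and iquantum groups}

Let $\I_\bullet\subset\I$ be of finite type, with root system $\Phi_\bullet$, Weyl group $W_\bullet$, longest element $\wb$ and quantum group $\Ub\subset\U$. Let $\tau$ be an involution of the Cartan datum and of the root datum such that $\wb\alpha_j=-\alpha_{\tau j}$ for $j\in\I_\bullet$. We assume that $\gamma_k\ne1$ for all $k\in\I_\circ=\I\setminus\I_\bullet$. This is the definition of a generalized Satake diagram \cite{RV20}, and every Satake diagram satisfies it. Put
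\[
\theta=-\wb\tau,\qquad X_\imath=X/(1-\theta)X,\qquad Y^\imath=\{h\in Y\mid\theta h=h\}.
\]

Fix $\vs_k\in\Q(q)^\times$ for $k\in\I_\circ$, with $\vs_k=\vs_{\tau k}$ if $\gamma_k=0$. The algebra $\Ui$ is generated by the $B_k$, by $\Ub$, and by the span $\U^{\imath0}$ of the $K_h$ with $h\in Y^\imath$. It is a right coideal of $\U$. We abbreviate
\[
E_k'=T_{\wb}(E_{\tau k}),\qquad K_k'=T_{\wb}(K_{\tau k}),\qquad \cK_k=K_k'K_k^{-1}\in\U^{\imath0}.
\]
For $J=J_i$, let $\U_J$ be generated by $\U^0$ and the $E_j,F_j$ with $j\in J$. Let $\Ui_J$ be its right coideal subalgebra generated by $B_i,B_{\tau i},\Ub,\U^{\imath0}$.

Let $\dUi$ be the modified iquantum group, with idempotents $\one_\zeta$ for $\zeta\in X_\imath$. A weight $\Ui$-module is a unital $\dUi$-module $M=\bigoplus_\zeta M_\zeta$. Homomorphisms of weight modules preserve this grading.

For $\la\in X$, let $\mathsf M(\la)$ be the quotient of $\dU\one_\la$ by the submodule generated by $E_k\Ub^+\one_\la$ for $k\in\I_\circ$. By \cite[Lemma 3.22]{BW18}, and \cite[\S3.1]{Wat24} in the present generality, the natural map
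\begin{equation}\label{eq:P}
\dUi\one_{\overline\la}\longrightarrow\mathsf M(\la)\quad\text{is bijective.}
\end{equation}
In particular, $\dUi$ acts faithfully on the family of integrable $\U$-modules.

\subsection{Relative Weyl groups}\label{sec:W}

Let $i\in\Ifin$. Let $\Phi_J$ be the root system of $J=J_i$ and $w_J$ its longest element, and put $\br_i=w_J\wb$. When $i$ is fixed we write
\[
\br=\br_i,\quad u=u_i,\quad \gamma=\gamma_i,\quad \alpha=\alpha_i,\quad \alpha'=\alpha_i',\quad \delta=\alpha+\alpha',
\]
and we put $l=\tau i$ if $\gamma=0$, and $l=i$ otherwise.

\begin{lemma}\label{lem:r}
\leavevmode
\begin{enumerate}
\item We have $\gamma\in\{2,0,-1\}$ and $u_{\tau i}=u^{-1}$. The vectors $\delta$ and $H_i$ are fixed by $\tau$ and $W_\bullet$, and are negated by $\br$.
\item According as $\gamma=2,0,-1$, we have
\[
\br=s_i,\qquad \br=s_{\tau i}\,u\,s_i,\qquad \br=s_i\,u^{-1}s_{\tau i}\,u\,s_i,
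\]
and the lengths of the factors add up.
\item The elements $w_J$ and $\wb$ commute, $\br$ permutes the black simple roots, and $w_J\alpha_{\tau i}=-\alpha_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots $\alpha,\alpha'\in\Phi_J^+$ have the same length, and $\gamma\ne1$. Hence $\gamma\in\{2,0,-1\}$. If $\gamma=2$, then $i=\tau i$ is a connected component of $J$ and everything is clear. Assume $\gamma\le0$.

The isometry $\theta$ negates $\delta=\alpha-\theta\alpha$ and fixes the black roots. So $\delta\perp\Phi_\bullet$, and $\tau\delta=-\wb\theta\delta=\delta$. Since $\langle h_i,\delta\rangle=2+\gamma>0$, the vector $\delta$ is dominant for $J$, with stabilizer $W_\bullet$ in $W_J$. The statements on $H_i$ follow from those on $\delta$ by passing to coroots.

Let $w_i'$ be the longest element of the subgroup generated by the black $s_j$ which fix $\alpha_i$. Then $u=\wb w_i'$ and $\wb w_i'\wb=w'_{\tau i}$, so $u_{\tau i}=u^{-1}$. Moreover, $\ell(u)$ is the number of $\beta\in\Phi_\bullet$ with $(\beta,\alpha)<0$, and also the number with $(\beta,\alpha')<0$.

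Let $\tilde\br$ be the product in (2). As $u^{-1}\alpha_{\tau i}=\alpha'$, we have
\begin{equation}\label{eq:r}
\tilde\br=u\,s_{\alpha'}s_\alpha\quad(\gamma=0),\qquad\quad
\tilde\br=s_\alpha s_{\alpha'}s_\alpha\quad(\gamma=-1).
\end{equation}
Thus $\tilde\br\delta=-\delta$. This vector is antidominant, so it equals $w_J\delta$, and $\tilde\br\in w_JW_\bullet$. The unique shortest element of this coset is $\br$, of length $|\Phi_J^+\setminus\Phi_\bullet|$. To prove (2) it therefore suffices to find $2+\ell(u)$ roots in $\Phi_J^+\setminus\Phi_\bullet$ if $\gamma=0$, and $3+2\ell(u)$ if $\gamma=-1$.

Take $\alpha$, $\alpha'$ and the roots $s_\alpha\beta$ with $\beta\in\Phi_\bullet$, $(\beta,\alpha)<0$. If $\gamma=-1$, take in addition $\delta$ and the roots $s_{\alpha'}\beta'$ with $\beta'\in\Phi_\bullet$, $(\beta',\alpha')<0$. The subsystem of type $A_1\times A_1$ or $A_2$ generated by $\alpha,\alpha'$ contains no black root. Hence it contains no $s_\alpha\beta$ and no $s_{\alpha'}\beta'$. If $\gamma=-1$ and $s_\alpha\beta=s_{\alpha'}\beta'$, then
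\[
0=(\beta',\delta)=(\beta,s_\alpha s_{\alpha'}\delta)=-(\beta,\alpha),
\]
which is false. So the listed roots are distinct, and (2) holds.

Finally, $-w_J$ fixes $\delta$, so it permutes the black simple roots. This gives the first two claims of (3). The last one is the equality $\br\alpha'=-\alpha_l$, which follows from \eqref{eq:r}.
\end{proof}

Since $T_{s_l\br}T_{\wb}=T_{s_lw_J}$ and $s_lw_J\alpha_{\tau i}=\alpha_l$, the lemma and \eqref{eq:simple} give
\begin{equation}\label{eq:move}
E'_{\tau i}T_u=T_uE_i,\qquad E_i'T_{u^{-1}}=T_{u^{-1}}E_{\tau i},\qquad T_{s_l\br}E_i'=E_lT_{s_l\br}
\end{equation}
as operators on integrable $\U$-modules.

The elements $\br_i=\br_{\tau i}$ are Coxeter generators of the relative Weyl group $W^\circ$. The length function of $W$ is additive along reduced words of $W^\circ$; see \cite[25.1]{Lus03} and \cite[Theorem 4.29]{RV21}.

\subsection{$\mathrm{i}$Divided powers}\label{sec:idp}

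Put $\A=\Z[q,q^{-1}]$. For a split node $k$ and a parity $p$, the idivided powers are defined by $B^{(0)}_{k,p}=1$ and
\[
B_kB_{k,p}^{(n)}=[n+1]_kB_{k,p}^{(n+1)}+\delta_{\overline n,\overline p}\,q_k\vs_k[n]_kB_{k,p}^{(n-1)}.
\]
We need two facts from \cite{BeW18}. If $n>m$, then $B_{k,m}^{(n)}$ kills the simple $\U(\mathfrak{sl}_2)$-module of highest weight $m$. If $\vs_k\in\pm q^\Z$ and $\langle h_k,\la\rangle\equiv p$, then $B_{k,p}^{(n)}\one_\la\in\dU_\A$. These are proved there for $\vs_k=q_k^{-1}$. The general case follows by conjugation with $z^{h_k/2}$ over an extension field, where $z^2=q_k\vs_k$. Indeed, this takes the idivided power of order $n$ for the parameter $q_k^{-1}$ to $z^{-n}B^{(n)}_{k,p}$.

For a non-split white node $k$, recall $D_k^{(n)}$ from \eqref{eq:D}, and put
\[
\tD_k^{(n)}=\sum_{f+x=n}q_k^{-fx}\cE_k^{(x)}F_k^{(f)},\qquad Z_k=\cE_kF_k-q_k^2F_k\cE_k .
\]

\begin{lemma}[{cf.\ \cite[\S5]{BW21}}]\label{lem:D}
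The element $Z_k$ lies in $\Ub^+$, vanishes if $\tau k\ne k$, and commutes with $F_k$ and $\cE_k$. We have
\begin{align*}
[n+1]_kD_k^{(n+1)}&=B_kD_k^{(n)}-q_k^{n-1}Z_kD_k^{(n-1)},\\
[n+1]_k\tD_k^{(n+1)}&=B_k\tD_k^{(n)}+q_k^{-n-1}Z_k\tD_k^{(n-1)} .
\end{align*}
In particular, $D_k^{(n)}$ and $\tD_k^{(n)}$ lie in $\Ui_{J_k}$.
\end{lemma}

\begin{proof}
Since $s_k\alpha_k'>0$, we have $T_k(E_k')\in\U^+$. Hence ${}_kr(E_k')=0$ by \cite[38.1.6]{Lus93}. Then \cite[3.1.6]{Lus93} gives $Z_k=\vs_kq_k^2\,r_k(E_k')/(q_k-q_k^{-1})$. By its weight, this lies in $\Ub^+$ and is zero if $\tau k\neq k$.

Let $j$ be black. Applying $T_{\wb}$ to $[F_{\tau j},E_{\tau k}]=0$ shows that $K_j^{-1}E_j$ commutes with $E_k'$. As $(\alpha_j,\alpha_k+\alpha_k')=0$, it follows that $E_j$ commutes with $\cE_k$. So $\Ub^+$ commutes with $\cE_k$ as well as with $F_k$. Therefore
\[
\cE_kF_k^{(f)}=q_k^{2f}F_k^{(f)}\cE_k+q_k^{f-1}Z_kF_k^{(f-1)}.
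\]
The first recursion now follows from $q_k^{-x}[f]_k+q_k^f[x]_k=[f+x]_k$. The second follows from it by the substitution $(q_k,F_k,\cE_k,Z_k)\mapsto(q_k^{-1},\cE_k,F_k,-q_k^{-2}Z_k)$.
\end{proof}

If $v$ has $h_k$-weight $\mu$, then moving the factors $K_k^{-1}$ to the right gives
\begin{equation}\label{eq:Dv}
D_k^{(n)}v=\sum_{f+x=n}\vs_k^x\,q_k^{fx-\gamma_k\binom x2-\mu x}F_k^{(f)}E_k'^{(x)}v .
\end{equation}

\subsection{Integrable $\Ui$-modules and primitive vectors}

\begin{definition}
A weight $\Ui$-module is \emph{integrable} if, for $n\gg0$, each vector of iweight $\overline\la$ is killed by $E_j^{(n)}$ and $F_j^{(n)}$ for black $j$, by $B_{k,\langle h_k,\la\rangle}^{(n)}$ for split $k$, and by $D_k^{(n)}$ for the other white $k$.
\end{definition}

In quasi-split type this is the definition of \cite{WZ25}. The sums \eqref{eq:t1}--\eqref{eq:t3} are finite on such a module. Integrable $\U$-modules are integrable over $\Ui$, because $F_k$ and $E_k'$ act locally nilpotently on them.

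A weight vector $\xi$ in a $\U$-module is called \emph{primitive} if $E_k\Ub\xi=0$ for all white $k$. It is called \emph{$i$-primitive} if this holds for $k=i,\tau i$. In both conditions $\Ub$ may be replaced by $\Ub^+$. For primitive $\xi$ we have $B_k\xi=F_k\xi$ and $D_k^{(n)}\xi=F_k^{(n)}\xi$.

\begin{lemma}\label{lem:gen}
If $N$ is a $\U^+\U^0$-stable subspace of a $\U$-module, then $\U N=\Ui N$. The same holds for the pair $(\U_J,\Ui_J)$.
\end{lemma}

\begin{proof}
Let $N_e$ be spanned by products of at most $e$ generators $F_j$ applied to $N$. It is $\U^+\U^0$-stable, so $F_kN_e\subset B_kN_e+N_e$ for white $k$. Hence $N_{e+1}\subset\Ui N_e$.
\end{proof}

The next statement is a variant of \cite[Proposition 4.3.1]{Wat24}. We prove it in the form that we use.

\begin{proposition}\label{prop:cover}
Let $M$ be an integrable $\Ui$-module and $v\in M_\zeta$. There are an integrable $\U$-module $L$, a primitive vector $\xi\in L$ of iweight $\zeta$, and a homomorphism $L\to M$ of weight $\Ui$-modules sending $\xi$ to $v$.
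\end{proposition}

\begin{proof}
Assume $v\neq0$. The space $\Ub v$ is finite-dimensional, so it is killed by all white idivided powers (of the appropriate parity) of order at least some $n_0$. Choose a lift $\la$ of $\zeta$ such that $\langle h_k,\la+\wt y\rangle\ge n_0$ for all white $k$ and all homogeneous $y\in\Ub^+$ with $yv\ne0$. This is achieved by adding $\mu-\theta\mu=\mu+\tau\mu$ to any lift, where $\mu$ vanishes on the black coroots and is large on the white ones.

The generator $\xi$ of $\mathsf M(\la)$ is primitive. By \eqref{eq:P} there is a homomorphism $\phi\colon\mathsf M(\la)\to M$ with $\phi(\xi)=v$. Let $N$ be spanned by the following vectors, with $y$ homogeneous:
\[
y\xi\quad(y\in\Ub,\ yv=0),\qquad\quad
F_k^{(n)}y\xi\quad(k\in\I_\circ,\ y\in\Ub^+,\ n>\langle h_k,\la+\wt y\rangle).
\]
This space is $\U^+\U^0$-stable. Indeed, a black $E_j$ commutes with $F_k$ and does not increase $\langle h_k,\la+\wt y\rangle$, while
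\[
E_kF_k^{(n)}y\xi=[\langle h_k,\la+\wt y\rangle-n+1]_kF_k^{(n-1)}y\xi .
\]

We claim that $\phi(N)=0$. For non-split $k$, the image of $F_k^{(n)}y\xi$ is $D_k^{(n)}yv=0$. For split $k$, put $m=\langle h_k,\la\rangle$. The element $B_{k,m}^{(m+1)}$ has degree $m+1$ in $B_k$ and kills the simple module of highest weight $m$. Hence $B_{k,m}^{(m+1)}y\xi=F_k^{(m+1)}y\xi$. This vector is killed by $\phi$, and under $B_k$ it generates all $F_k^{(n)}y\xi$ with $n>m$.

By Lemma~\ref{lem:gen}, $\phi$ factors through $L=\mathsf M(\la)/\U N$. All Chevalley generators act nilpotently on the generator of $L$, so $L$ is integrable.
\end{proof}

A \emph{natural operator} is a family of linear endomorphisms of all integrable $\Ui$-modules which commutes with homomorphisms. Examples are the elements of $\Ui$ and $\dUi$, the $T_j^{\pm1}$ for black $j$, and the $\bt_i$.

\begin{corollary}\label{cor:test}
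Two natural operators are equal if they agree on all primitive vectors of all integrable $\U$-modules.
\end{corollary}

As a first application, $T_j^{\pm1}$ preserves $\Ui$ and $\Ui_J$ for black $j$; cf.\ \cite[Theorem 4.2]{BW18}. Indeed, for white $k$ write $T_j^{\pm1}(F_k)=\sum y_sF_ky_s'$ with $y_s,y_s'\in\Ub$. Then $T_j^{\pm1}B_k$ and $\sum y_sB_ky_s'T_j^{\pm1}$ agree on primitive vectors, so $T_j^{\pm1}(B_k)=\sum y_sB_ky_s'$.

\section{Braid group operators on integrable $\Ui$-modules}\label{sec:rankone}

In this section we find the leading term of $\bt_i$ and compute $\bt_i^{-1}$. Throughout Sections~\ref{sec:rankone}--\ref{sec:ranktwo} we fix $i\in\Ifin$, keep the notation of \S\ref{sec:W}, and write $q,\varpi,\chi,\bt$ for $q_i,\varpi_i,\chi_i,\bt_i$.

\subsection{The leading term}

\begin{theorem}\label{thm:tri}
Let $M$ be an integrable $\U$-module and $v\in M_\la$. Then
\[
\bt v\in\chi(\la)\,T_\br v+\sum_{n\ge1}M_{\br(\la+n\delta)} .
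\]
\end{theorem}

Suppose first that $\gamma=2$. For $\vs_i=q^{-1}$, the operator \eqref{eq:t1} is the element $\bt_i''$ of \cite{WZ25}. By \cite[Theorem B]{WZ25} it equals $T_i\chi\Upsilon_i^{-1}$, where $\Upsilon_i$ is a series in $E_i^2$ with constant term $1$. Conjugation by $z^{h_i/2}$, as in \S\ref{sec:idp}, takes it to $z^p\bt$ for the parameter $\vs_i=q^{-1}z^2$. The same conjugation multiplies $T_iv$ by $z^{-\langle h_i,\la\rangle}$. This proves the theorem for $\gamma=2$.

The other two cases rest on the following identity. For a vector $v$ of $h_k$-weight $n$ in an integrable module, where $k\in\{i,\tau i\}$, and for $j\in\Z$, put
\[
\Psi_{k,j}v=\sum_{x\ge0}(-1)^xq^{x(1-n+j)}E_k^{(x)}F_k^{(j+x)}v .
\]
This operator lowers weights by $j\alpha_k$.

\begin{lemma}\label{lem:Psi}
We have $\Psi_{k,j}v=0$ for $j<n$, and $\Psi_{k,n}v=(-q)^{-n}T_kv$.
\end{lemma}

\begin{proof}
For $j\le n$, formula \eqref{eq:EF} gives
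\[
\Psi_{k,j}v=\Big(\sum_{t=0}^{n-j}(-1)^tq^{t(1-n+j)}\qbinom{n-j}{t}\Big)\sum_{x\ge0}(-1)^xq^{x(1-n+j)}F_k^{(j+x)}E_k^{(x)}v .
\]
The first factor vanishes for $j<n$ by \cite[1.3.4]{Lus93}. For $j=n$ use \eqref{eq:T}.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:tri}, put
\[
m=\langle h_i,\la\rangle,\qquad m'=\langle h_i',\la\rangle,\qquad v_w=E_i'^{(w)}v,\qquad S=\varpi^{\lceil\nu/2\rceil}\bt v .
\]
Here $\nu=m-m'$, so $m'+\lceil\nu/2\rceil=\lceil(m+m')/2\rceil$. Thus we must show that
\begin{equation}\label{eq:goal}
S\in\varpi^{-m'}T_\br v+\sum_{n\ge1}M_{\br\la-n\delta}.
\end{equation}
The vector $T_{s_l\br}v$ has $h_l$-weight $m'$. By \eqref{eq:move} and \eqref{eq:T},
\begin{equation}\label{eq:last}
\sum_{w\ge0}(-q)^wF_l^{(m'+w)}T_{s_l\br}v_w
=\sum_{w\ge0}(-q)^wF_l^{(m'+w)}E_l^{(w)}T_{s_l\br}v=(-q)^{-m'}T_\br v .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tri} for $\gamma=0$}

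Write $\vs=\vs_i=\vs_{\tau i}$. Expand $D_i^{(b)}$ and $D_{\tau i}^{(a)}$ by \eqref{eq:Dv}. Let $w$ and $x$ be the respective orders of $E_i'$ and $E_{\tau i}'$, and write
\[
a=f+x,\qquad b=j+x+w .
\]
The condition $b-a=\nu$ becomes $j=\nu+f-w$. The vector $v_w$ has $h_i$-weight $m$, and $T_uF_i^{(j+x)}v_w$ has $h_{\tau i}$-weight $m'+2w$. By \eqref{eq:move},
\[
S=\sum_{f,w,x\ge0}(-q)^{j+x+w}\vs^{w-f}q^{w(j+x)-mw+xf-x(m'+2w)}\,F_{\tau i}^{(f)}T_uE_i^{(x)}F_i^{(j+x)}v_w .
\]
Since $f-w-m'=j-m$, the part of the coefficient that depends on $x$ is $(-1)^xq^{x(1-m+j)}$. Summing over $x$ gives
\[
S=\sum_{f,w\ge0}(-q)^{j+w}\vs^{w-f}q^{(j-m)w}\,F_{\tau i}^{(f)}T_u\Psi_{i,j}v_w .
\]
By \eqref{eq:r}, the summand has weight
\[
u\big(\la-j\alpha-(j-\nu)\alpha'\big)=\br\la-(j-m)\delta .
\]
By Lemma~\ref{lem:Psi} it vanishes for $j<m$. For $j=m$ we have $f=m'+w$, and these terms add up to
\[
\vs^{-m'}\sum_{w\ge0}(-q)^wF_{\tau i}^{(m'+w)}T_uT_iv_w=(-q\vs)^{-m'}T_\br v
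\]
by \eqref{eq:last}. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:tri} for $\gamma=-1$}

Expand $D_i^{(b)}$, $D_{\tau i}^{(a+b)}$ and $D_i^{(a)}$ by \eqref{eq:Dv}. Let $w,y,x$ be the respective orders of the raising factors, and write
\[
a=f+x,\qquad b=j+y+w,\qquad n=f+j+w .
\]
The orders of the lowering factors are then $j+y$, $n+x$ and $f$. The three values of $\mu$ in \eqref{eq:Dv} are
\[
m,\qquad m'+2w+j+y,\qquad m-w-2j+n+x .
\]
By \eqref{eq:move}, the corresponding term of $D_i^{(a)}T_{u^{-1}}D_{\tau i}^{(a+b)}T_uD_i^{(b)}v$ is
\[
\vs_i^{w+x}\vs_{\tau i}^{\,y}\,q^{e}\;F_i^{(f)}\,T_{u^{-1}}E_{\tau i}^{(x)}F_{\tau i}^{(n+x)}\,T_uE_i^{(y)}F_i^{(j+y)}v_w ,
\]
where
\begin{align*}
e={}&w(j+y)+\tbinom w2-wm+y(n+x)+\tbinom y2-y(m'+2w+j+y)\\
&+xf+\tbinom x2-x(m-w-2j+n+x)\\
={}&\tbinom w2+(j-m)(w+x)+(f-m')y-\tfrac12\big((x-y)^2+x+y\big).
\end{align*}
In \eqref{eq:t3} we have $d=d_0+x-y$ with $d_0=f-j-w+\nu$. The terms quadratic in $x,y$ cancel:
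\[
e+\tfrac{d(d+1)}2+a+2b=e_0+y\big(1-(m-w)+j\big)+x\big(1-(m'+2w+j)+n\big),
\]
where
\[
e_0=\tfrac{d_0(d_0+1)}2+\tbinom w2+(j-m)w+f+2j+2w .
\]
Now $v_w$ has $h_i$-weight $m-w$, and $T_uE_i^{(y)}F_i^{(j+y)}v_w$ has $h_{\tau i}$-weight $m'+2w+j$. So the sums over $y$ and $x$ are those which define $\Psi_{i,j}$ and $\Psi_{\tau i,n}$. We obtain
\[
S=\sum_{f,w\ge0,\ j\in\Z}(-1)^{d_0}q^{e_0}\vs_i^{w-f}\vs_{\tau i}^{\nu-j-w}\;F_i^{(f)}\,T_{u^{-1}}\Psi_{\tau i,n}\,T_u\Psi_{i,j}\,v_w .
\]

The summand has weight $\la-(f+j)\delta$, whereas $\br\la=\la-(m+m')\delta$ by \eqref{eq:r}. By Lemma~\ref{lem:Psi}, the summand vanishes unless $j\ge m-w$ and $f\ge m'+w$. Thus $f+j\ge m+m'$, with equality only for $j=m-w$ and $f=m'+w$. In that case $d_0=w$ and $e_0=2m+m'+w$, and Lemma~\ref{lem:Psi} contributes the scalar $(-q)^{-j-n}=(-q)^{-2m-m'}$. These terms add up to
\[
(-\vs_i\vs_{\tau i})^{-m'}\sum_{w\ge0}(-q)^wF_i^{(m'+w)}T_{u^{-1}}T_{\tau i}T_uT_iv_w=(q\vs_i\vs_{\tau i})^{-m'}T_\br v
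\]
by \eqref{eq:last}. This proves \eqref{eq:goal} and completes the proof of the theorem.\qed

\begin{corollary}\label{cor:prim}
If $\xi$ is an $i$-primitive vector of weight $\la$ in an integrable $\U$-module, then
\[
\bt\xi=\chi(\la)T_\br\xi,\qquad \bt F_i\xi=\chi(\la-\alpha)T_\br F_i\xi .
\]
On every integrable $\Ui$-module $M$ we have $\bt_i=\bt_{\tau i}$ and $\bt M_\zeta\subset M_{\br\zeta}$.
\end{corollary}

\begin{proof}
The weights of $\U_J\xi$ are stable under $\br$, and $H_i$ is at most $\langle H_i,\la\rangle$ on them. As $\langle H_i,\delta\rangle>\langle H_i,\alpha\rangle>0$, the remaining terms in Theorem~\ref{thm:tri} vanish for $v=\xi$ and $v=F_i\xi$. The last assertions follow from Corollary~\ref{cor:test}.
\end{proof}

\subsection{The inverse operators}

\begin{theorem}\label{thm:inverse}
The operator $\bt$ is invertible on every integrable $\Ui$-module $M$. Let $v\in M_{\br\zeta}$, and let $\nu,p$ be attached to $\zeta$. According as $\gamma=2,0,-1$, the vector $\bt^{-1}v$ equals
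\begin{gather}
\sum_{s\ge0}\varpi^{-s}B_{i,p}^{(2s+p)}v,\label{eq:s1}\\
\varpi^{\lceil\nu/2\rceil}\sum_{a-b=\nu}\varpi^{-a}\,\tD_i^{(b)}\,T_u^{-1}\,\tD_{\tau i}^{(a)}v,\label{eq:s2}\\
\varpi^{\lceil\nu/2\rceil}\sum_{a,b\ge0}(-1)^dq^{-\frac{d(d+1)}2}\vs_i^{-a}(q\vs_{\tau i})^{-\nu-b}\,
\tD_i^{(b)}\,T_u^{-1}\,\tD_{\tau i}^{(a+b)}\,T_{u^{-1}}^{-1}\,\tD_i^{(a)}v,\label{eq:s3}
\end{gather}
where now $d=a-b-\nu$.
\end{theorem}

\begin{proof}
For $n\gg0$ the element $\tD_k^{(n)}$ kills a given vector of an integrable $\U$-module. By Proposition~\ref{prop:cover} the same is true in $M$. So the sums define a natural operator $\mathbf s$.

Let $\rho$ be the $\Q$-algebra anti-automorphism of $\U$ which inverts the indeterminate, fixes all $K_h$, and sends $E_j\mapsto-q_j^{-1}E_j$ and $F_j\mapsto-q_jF_j$. It extends, with $\rho(\one_\la)=\one_{-\la}$, to the completion of $\dU_J$ with respect to its finite-dimensional modules. By \eqref{eq:T} and \eqref{eq:EF}, $\rho(T_j)=T_j^{-1}$ in this completion. Hence $\rho(T_w)=T_w^{-1}$ for $w\in W_J$, and $\rho(E_k')=-q^{-1}E_k'$ for $k=i,\tau i$.

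Mark by $*$ the objects attached to the parameters $\vs_k^*=q^{-2-\gamma}\rho(\vs_k)$. Then
\[
\rho(\vs_k^*)=q^{2+\gamma}\vs_k,\qquad \rho(\varpi^*)=\varpi,\qquad \rho(\cE_k^*)=-q\cE_k .
\]
Consequently $\rho(D_k^{*(n)})=(-q)^n\tD_k^{(n)}$ and $\rho(B_{i,p}^{*(n)})=(-q)^nB_{i,p}^{(n)}$. Substituting in \eqref{eq:t1}--\eqref{eq:t3}, we find
\[
\mathbf s\,\one_{\br\zeta}=\varpi^p\rho(\bt^*\one_{-\zeta}).
\]
We also have $\varpi^p\rho(\chi^*(-\la))=\chi(\la)^{-1}$. So applying $\rho$ to Theorem~\ref{thm:tri} shows that, in an integrable $\U$-module $L$,
\[
\mathbf sv\in\chi(\la)^{-1}T_\br^{-1}v+\sum_{n\ge1}L_{\la+n\delta}\qquad(v\in L_{\br\la}).
\]
Thus $\mathbf s\bt\xi=\xi$ for primitive $\xi$, and $\mathbf s\bt=1$ by Corollary~\ref{cor:test}. As $L$ is a sum of finite-dimensional $\U_J$-modules, also $\bt\mathbf s=1$ on $L$. By Corollary~\ref{cor:test} this holds on $M$.
\end{proof}

\section{Compatibility with symmetries of $\dUi$}\label{sec:comp}

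In this section we show that conjugation by $\bt$ preserves $\dUi$, and we identify $\bt$ on $\U$-modules.

\subsection{The adjoint action}

Let $\U$ act on itself by $\ad(x)P=\sum x_{(2)}P\,\mathrm S^{-1}(x_{(1)})$, where $\mathrm S$ is the antipode. If $P$ has $h_k$-weight $\mu$, then
\[
\ad(E_k)P=[E_k,P]K_k^{-1},\qquad \ad(F_k)P=F_kP-q_k^{-\mu}PF_k .
\]
For all $x,P\in\U$ we have
\begin{equation}\label{eq:ad}
xP=\sum\big(\ad(x_{(2)})P\big)\,x_{(1)} .
\end{equation}

\begin{lemma}\label{lem:ad}
Let $j\notin J$, $n\ge1$, $\eta=F_j^{(n)}$ and $V=\ad(\U_J)\eta$.
\begin{enumerate}
\item $V$ is a finite-dimensional simple $\U_J$-module with highest weight vector $\eta$. For $w\in W_J$, the automorphism $T_w$ of $\U$ and the operator $T_w$ on $V$ take the same value on $\eta$.
\item The elements $\eta$ and $T_\br(\eta)$ generate the same $\Ui_J$-subbimodule of $\U$.
\end{enumerate}
\end{lemma}

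\begin{proof}
(1) Clearly $\eta$ is a highest weight vector. The element $F_j$ is $\ad(\U_J)$-finite by the Serre relations, and hence so are its powers. Let $M$ be an integrable $\U$-module. By \eqref{eq:ad}, the map $M\otimes V\to M$, $v\otimes P\mapsto Pv$, is $\U_J$-linear. Applying \eqref{eq:tensor} along a reduced word gives $T_w(v\otimes\eta)=T_wv\otimes T_w\eta$. Hence $T_w(\eta v)=(T_w\eta)T_wv$ for all $v\in M$, which is the claim.

(2) Grade $V=V^0\oplus\dots\oplus V^N$ so that $\ad(F_i)$ and $\ad(F_{\tau i})$ have degree $1$ and $\ad(\Ub)$ has degree $0$. The simple $\Ub$-modules $V^0$ and $V^N=T_\br V^0$ contain $\eta$ and $T_\br(\eta)$ respectively. A $\Ui_J$-subbimodule $\mathcal B\subset\U$ is $\ad(\Ub)$-stable. So it suffices to show that $\mathcal B$ contains $V$ once it contains $V^0$ or $V^N$.

Let $k\in\{i,\tau i\}$. For $x\in\Ui_J$, decompose $\Delta(x)\in\Ui_J\otimes\U_J$ by the degree of the second factor. For $x=B_k$, the only component of positive degree is $1\otimes F_k$. If $\mathcal B$ contains $V^0,\dots,V^e$, then \eqref{eq:ad} shows that it contains $\ad(F_k)V^e$. Hence it contains $V^{e+1}$.

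For $x=T_{\wb}^{-1}(B_k)=T_{\wb}^{-1}(F_k)+\vs_kE_{\tau k}K_{\tau k}'^{-1}$, the only component of negative degree is $\vs_k\cK_{\tau k}^{-1}\otimes E_{\tau k}K_{\tau k}'^{-1}$. If $\mathcal B$ contains $V^e,\dots,V^N$, it therefore contains $\ad(E_{\tau k})V^e$. Hence it contains $V^{e-1}$.
\end{proof}

\subsection{Symmetries of $\dUi$}

The ratio $\epsilon(\zeta,\mu)=\chi(\la-\mu)/\chi(\la)$ is an integer power of $\varpi$ which depends only on $\mu$ and $\zeta=\overline\la$. Put
\[
G_i=-q^{-2}\vs_l^{-1}\,T_{\wb}^{-2}(B_l)\,\cK_l^{-1}\in\Ui_J .
\]
This is the rank one expression found in \cite{WZ23}, adapted to our normalization.

\begin{theorem}\label{thm:aut}
There is a unique automorphism $\TT_i$ of $\dUi$ such that $\bt x=\TT_i(x)\bt$ on all integrable $\Ui$-modules. It satisfies $\TT_i=\TT_{\tau i}$ and
\begin{equation}\label{eq:gen}
\TT_i(y\one_\zeta)=T_\br(y)\one_{\br\zeta}\quad(y\in\Ub\U^{\imath0}),\qquad
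\TT_i(B_i\one_\zeta)=\epsilon(\zeta,\alpha_i)\,G_i\one_{\br\zeta}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\bt$ is invertible and $\dUi$ acts faithfully, we have to show that $\bt\dUi\bt^{-1}=\dUi$. By Corollary~\ref{cor:test}, identities may be checked on a primitive vector $\xi$ of weight $\la$ and iweight $\zeta$. The first formula in \eqref{eq:gen} follows from Corollary~\ref{cor:prim}, because $y\xi$ is primitive for homogeneous $y$ and $H_i$ vanishes on black roots.

By Lemma~\ref{lem:r}, $T_\br^{-1}T_{\wb}^{-2}=T_{\wb}^{-1}T_{w_J}^{-1}$, and $T_{w_J}$ commutes with $T_{\wb}$. By \eqref{eq:TEF} and \eqref{eq:simple}, $T_{w_J}^{-1}(F_l)=-E_{\tau i}K_{\tau i}$ and $T_{w_J}^{-1}(E_{\tau l})=-K_i^{-1}F_i$. Hence
\[
T_\br^{-1}T_{\wb}^{-2}(B_l)=-\big(T_{\wb}^{-1}(E_{\tau i})+\vs_lK_i^{-1}F_i\big)K_i',\qquad
T_\br^{-1}(\cK_l^{-1})=K_i'^{-1}K_i ,
\]
and so
\begin{equation}\label{eq:G}
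T_\br^{-1}(G_i)=F_i+q^{-2-\gamma}\vs_l^{-1}K_iT_{\wb}^{-1}(E_{\tau i}).
\end{equation}
The second summand kills $\xi$. By Corollary~\ref{cor:prim},
\[
\bt B_i\xi=\chi(\la-\alpha)T_\br F_i\xi=\epsilon(\zeta,\alpha)G_i\bt\xi .
\]
This proves \eqref{eq:gen}.

Let $j\notin J$. By Lemma~\ref{lem:ad} we can write $T_\br(F_j)=\sum x_sF_jy_s$ with $x_s,y_s\in\Ui_J$. Put $R_j=\sum x_sB_jy_s$. The element $\cE_j$ kills $\U_J\xi$ for weight reasons, so $R_j$ and $T_\br(F_j)$ agree on $\U_J\xi$. The vector $F_j\xi$ is $i$-primitive, since $F_j$ commutes with $\U_J^+$. Hence
\begin{equation}\label{eq:Rj}
\bt B_j\xi=\chi(\la-\alpha_j)\,T_\br(F_j)\,T_\br\xi=\epsilon(\zeta,\alpha_j)\,R_j\,\bt\xi .
\end{equation}
Thus conjugation by $\bt$ is an injective endomorphism $\TT_i$ of $\dUi$.

Consider the subalgebra of those $x\in\Ui$ for which every $x\one_\zeta$ lies in the image of $\TT_i$. By \eqref{eq:gen} for $i$ and $\tau i$, it contains $T_{\wb}^{-2}(\Ui_J)=\Ui_J$. By \eqref{eq:Rj} it contains each $R_j$. By Lemma~\ref{lem:ad} we can also write $F_j=\sum x_s'T_\br(F_j)y_s'$ with $x'_s,y'_s\in\Ui_J$. Then $B_j=\sum x_s'R_jy_s'$, since this holds on primitive vectors. So $\TT_i$ is surjective.
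\end{proof}

\subsection{Comparison with Lusztig symmetries}\label{sec:K}

For a Satake diagram, the quasi $K$-matrix $\Upsilon_i$ of \cite[Theorem 3.16]{WZ23} is a series in $\U_J^+$ with constant term $1$. It commutes with $\Ub\U^{\imath0}$ and satisfies
\begin{equation}\label{eq:K}
B_k\Upsilon_i=\Upsilon_i\big(F_k+\vs_{\tau k}K_kT_{\wb}^{-1}(E_{\tau k})\big)\qquad(k=i,\tau i).
\end{equation}
The weights of its nonconstant terms are orthogonal to $\Phi_\bullet$, so they involve white roots. Hence it fixes $i$-primitive vectors. For a generalized Satake diagram, the following theorem can serve as the definition of $\Upsilon_i$ on modules.

\begin{theorem}\label{thm:K}
On an integrable $\U$-module $M$ there is a unique linear operator $\Upsilon_i$ which commutes with $\Ub\U^{\imath0}$, satisfies \eqref{eq:K}, and fixes the $i$-primitive vectors. We have $\bt_i=T_{\br_i}\chi_i\Upsilon_i^{-1}$.
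\end{theorem}

\begin{proof}
The invertible operator $\Xi=\chi^{-1}T_\br^{-1}\bt$ preserves iweights, commutes with $\Ub\U^{\imath0}$, and fixes $i$-primitive vectors. By \eqref{eq:gen} and \eqref{eq:G}, $\Xi B_i\Xi^{-1}$ acts on $M_\la$ as
\[
F_i+\frac{\chi(\la-\alpha)}{\chi(\la+\alpha')}\,q^{-2-\gamma}\vs_l^{-1}K_iT_{\wb}^{-1}(E_{\tau i}).
\]
The fraction equals $\varpi^{\langle H_i,\delta\rangle/2}$. This is $\varpi^2$ for $\gamma=2,0$ and $\varpi$ for $\gamma=-1$. In each case it equals $q^{2+\gamma}\vs_l\vs_{\tau i}$. So $\Xi^{-1}$ satisfies \eqref{eq:K} for $k=i$, and by symmetry for $k=\tau i$.

Let $\Upsilon_i$ be any operator with the stated properties. Then $\Upsilon_i\Xi$ commutes with $\Ui_J$ and fixes the $\U_J$-highest weight vectors. These generate $M$ over $\Ui_J$ by Lemma~\ref{lem:gen}. Hence $\Upsilon_i\Xi=1$.
\end{proof}

\section{Formulas of $\TT_i$ on $\mathrm{i}$divided powers}\label{sec:ranktwo}

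In this section we assume $\gamma\in\{0,-1\}$ and make the element $R_j$ of \eqref{eq:Rj} explicit.

\subsection{The adjoint action in terms of $\Ui$}

For $k\in\{i,\tau i\}$, $a\ge0$, $\mu\in\Z$ and elements $W_0,W_1,\dots$ of $\U$, put
\[
\sA_k^{a,\mu}(W_0,W_1,\dots)=\sum_{s+x+t=a}(-1)^{x+t}\vs_k^x\,
q^{\binom a2-\binom s2+(1-\gamma)\binom x2+\binom t2-\mu(x+t)}\,D_k^{(s)}\,W_x\,\cK_k^x\,\tD_k^{(t)} .
\]
A finite list of arguments is continued by zeros.

\begin{lemma}\label{lem:A}
Suppose that $W_x$ has $h_k$-weight $\mu+x\gamma$ and $[E_k',W_x]=[x+1]W_{x+1}K_k'$ for all $x\ge0$. Then
$\ad(F_k^{(a)})W_0=\sA_k^{a,\mu}(W_0,W_1,\dots)$.
\end{lemma}

\begin{proof}
Let $z$ be a formal variable. The series $\mathrm e(z)=\sum q^{-\binom n2}z^n/[n]!$ has inverse $\sum q^{\binom n2}(-z)^n/[n]!$. By the definitions of $D_k^{(s)}$ and $\tD_k^{(t)}$,
\[
\mathcal D(z):=\mathrm e(zF_k)\,\mathrm e(z\cE_k)=\sum_s z^sq^{-\binom s2}D_k^{(s)},\qquad
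\mathcal D(z)^{-1}=\sum_t(-z)^tq^{\binom t2}\tD_k^{(t)} .
\]
For commuting operators $L$ and $R$, the $q$-binomial theorem gives
\begin{align*}
\mathrm e(zL)\,\mathrm e(zR)^{-1}&=\sum_a\frac{z^aq^{-\binom a2}}{[a]!}\prod_{c=0}^{a-1}(L-q^{2c}R),\\
\mathrm e(zL)^{-1}\mathrm e(zR)&=\sum_x\frac{(-z)^xq^{\binom x2}}{[x]!}\prod_{c=0}^{x-1}(L-q^{-2c}R).
\end{align*}
We apply these with $L$ the left multiplication, and $R$ equal to $q^{-\mu}$ times the right multiplication, by $F_k$ and by $\cE_k$ respectively. The first identity yields
\begin{equation}\label{eq:genF}
\mathrm e(zF_k)\,W_0\,\mathrm e(zq^{-\mu}F_k)^{-1}=\sum_az^aq^{-\binom a2}\ad(F_k^{(a)})W_0 .
\end{equation}
Put $Q_x=W_x\cK_k^x$. The hypothesis and the relation $\cK_k\cE_k=q^{2-\gamma}\cE_k\cK_k$ give
\[
\cE_kQ_x-q^{-\mu-2x}Q_x\cE_k=\vs_kq^{-\mu-x\gamma}[x+1]Q_{x+1}.
\]
So the second identity yields
\[
Q(z):=\mathrm e(z\cE_k)^{-1}W_0\,\mathrm e(zq^{-\mu}\cE_k)=\sum_x(-z\vs_k)^xq^{(1-\gamma)\binom x2-\mu x}Q_x .
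\]
The left side of \eqref{eq:genF} is $\mathcal D(z)Q(z)\mathcal D(zq^{-\mu})^{-1}$. Comparing coefficients of $z^a$ proves the lemma.
\end{proof}

\subsection{Rank two formulas}

Let $j\notin J$. Let either $P=B_j$ and $n=1$, or $P=D_j^{(n)}$ with $j$ non-split and $n\ge1$. Put
\[
m=-n\langle h_i,\alpha_j\rangle,\qquad m'=-n\langle h_i',\alpha_j\rangle,\qquad N=m'-\gamma m ,
\]
and define elements of $\Ui$ by
\[
P_b=\sA_i^{b,m}(P),\qquad
P_b'=\sA_{\tau i}^{b,N}\big(T_u(P_m),T_u(P_{m-1}),\dots,T_u(P_0)\big).
\]

\begin{theorem}\label{thm:ranktwo}
We have $\TT_i(P\one_\zeta)=\epsilon(\zeta,n\alpha_j)\,R(P)\one_{\br\zeta}$, where
\begin{equation}\label{eq:ranktwo}
R(P)=\begin{cases}
(-q)^{m+m'}P'_{N}&\text{if }\gamma=0,\\[3pt]
q^{2N}\sA_i^{m',m'}\big(T_{u^{-1}}(P_N'),T_{u^{-1}}(P_{N-1}'),\dots,T_{u^{-1}}(P_0')\big)&\text{if }\gamma=-1.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
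We first replace $P$ by $\eta=F_j^{(n)}$ and show that $R(\eta)=T_\br(\eta)$. Let $V$ be as in Lemma~\ref{lem:ad}, and let $k\in\{i,\tau i\}$. Suppose that $Q\in V$ has $h_k$-weight $c$ and $\ad(E_k)Q=0$. Put $Q_b=\ad(F_k^{(b)})Q$. Then
\[
T_kQ=(-q)^cQ_c,\qquad [E_k,Q_{c-x}]=[x+1]Q_{c-x-1}K_k .
\]
Hence the sequence $W_x=T_{u_k}(Q_{c-x})$ satisfies the hypothesis of Lemma~\ref{lem:A} at the node $\tau k$.

Now follow the reduced word of Lemma~\ref{lem:r}(2), using Lemma~\ref{lem:ad}(1) at each step. Since $E_i'$ commutes with $\eta$, Lemma~\ref{lem:A} gives $P_b=\ad(F_i^{(b)})\eta$. Thus $T_i(\eta)=(-q)^mP_m$. The extremal vector $T_u(P_m)$ has $h_{\tau i}$-weight $N$ and is killed by $\ad(E_{\tau i})$. So $P_b'=\ad(F_{\tau i}^{(b)})T_u(P_m)$, and
\[
T_{\tau i}T_uT_i(\eta)=(-q)^{m+N}P_N'.
\]
This is the claim for $\gamma=0$. For $\gamma=-1$, the extremal vector $T_{u^{-1}}(P_N')$ has $h_i$-weight $m'$ and is killed by $\ad(E_i)$. A third application of Lemma~\ref{lem:A} gives the claim, as $m+N+m'=2N$.

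Let $\xi$ be primitive. As an operator, $R(P)$ is a sum of terms $xPy$, where $x$ and $y$ are independent of $P$ and are products of elements of $\Ui_J$ and black braid operators. They preserve $\U_J\xi$, on which $P$ acts as $\eta$. Hence $R(P)T_\br\xi=T_\br(\eta)T_\br\xi$. Since $P\xi=\eta\xi$ is $i$-primitive, we conclude as in \eqref{eq:Rj}.
\end{proof}

\section{Integral forms and braid relations}\label{sec:int}

In this section we record two consequences of the rank one formulas.

\subsection{Integral forms}

Following \cite{BW18}, let $\dUi_\A$ be the set of $x\in\dUi$ with $x\dU_\A\subset\dU_\A$.

\begin{corollary}
Assume $\vs_k\in\pm q^\Z$ for all white $k$, and let $i\in\Ifin$. Then $\bt_i^{\pm1}$ preserves every $\dUi_\A$-submodule of an integrable $\Ui$-module, and $\TT_i$ restricts to an automorphism of $\dUi_\A$.
\end{corollary}

\begin{proof}
The elements $E_k'^{(x)}\one_\la=T_{\wb}(E_{\tau k}^{(x)})\one_\la$ lie in $\dU_\A$. Hence $D_k^{(n)}\one_\zeta$ and $\tD_k^{(n)}\one_\zeta$ lie in $\dUi_\A$. The same holds for the split idivided powers of the right parity, and for the terms of \eqref{eq:T} at black nodes. All coefficients in \eqref{eq:t1}--\eqref{eq:t3} and \eqref{eq:s1}--\eqref{eq:s3} lie in $\pm q^\Z$. This proves the first claim.

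For the second we argue as in \cite{WZ25}. If $x\in\dUi_\A$, then $\bt_i^{\pm1}x\bt_i^{\mp1}$ preserves the lattices ${}^\omega L(\mu)_\A\otimes L(\mu')_\A$ for all dominant $\mu,\mu'$. By \cite[25.2.1]{Lus93}, $\TT_i^{\pm1}(x)\one_\la\in\dU_\A$ for all $\la$.
\end{proof}

\subsection{Braid relations}

Let $\bt_i^\circ$ act on $M_\zeta$ as $\varpi_i^{p/2}\bt_i$, after extending scalars.

\begin{corollary}
Let $i,j\in\Ifin$ lie in different $\tau$-orbits, and suppose that $\br_i\br_j$ has finite order $m$. On every integrable $\Ui$-module,
\[
\underbrace{\bt_i^\circ\bt_j^\circ\bt_i^\circ\cdots}_{m}=\underbrace{\bt_j^\circ\bt_i^\circ\bt_j^\circ\cdots}_{m}\,.
\]
If $m$ is even or $\varpi_i=\varpi_j$, the same relation holds for $\bt_i,\bt_j$, and hence for $\TT_i,\TT_j$.
\end{corollary}

\begin{proof}
Let $w=\br_{i_s}\cdots\br_{i_1}$ be a reduced word in $W^\circ$, and let $\xi$ be primitive of weight $\la$. The element $w'=\br_{i_{s-1}}\cdots\br_{i_1}$ permutes the black simple roots. By additivity of lengths, $w'^{-1}\alpha_k$ is a positive non-black root for $k=i_s,\tau i_s$. So $w'(\la+w'^{-1}\alpha_k+\Z\Phi_\bullet)$ contains no weight of $\U\xi$. This means that $T_{w'}\xi$ is $i_s$-primitive. By Corollary~\ref{cor:prim} and induction,
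\begin{equation}\label{eq:word}
\bt_{i_s}\cdots\bt_{i_1}\xi=\prod_{a=1}^s\varpi_{i_a}^{-\lceil\langle\beta_a,\la\rangle/2\rceil}\cdot T_w\xi,\qquad
\beta_a=\br_{i_1}\cdots\br_{i_{a-1}}H_{i_a}.
\end{equation}
By Corollary~\ref{cor:test}, it remains to compare the scalars for the two alternating words.

For the operators $\bt^\circ$ the ceilings disappear. Choose fourth roots of the $\varpi_k$ compatible with the chosen square roots. Let $g$ be a character of the root lattice which is trivial on black roots, with $g(\alpha_k)=g(\alpha_{\tau k})=\varpi_k^{\langle H_k,\alpha_k\rangle/4}$ for $k=i,j$. Since $\br_kH_k=-H_k$, we have $g(\br_k\mu-\mu)=\varpi_k^{-\langle H_k,\mu\rangle/2}$ for all $\mu\in X$. So the scalar is $g(w\la-\la)$ for either word.

For the operators $\bt$, let $y$ be an alternating product of $m-1$ factors $\br_i,\br_j$. Choose $k,k'\in\{i,j\}$ such that $\br_ky=y\br_{k'}$ is the alternating product of $m$ factors. Consider the positive roots which are made negative by $(\br_ky)^{-1}$ but not by $y^{-1}$. By additivity of lengths, they form the set $y(\Phi_{J_{k'}}^+\setminus\Phi_\bullet)$, and they include $\Phi_{J_k}^+\setminus\Phi_\bullet$. These two sets have the same size, so they are equal. Thus $y$ induces an isomorphism of colored diagrams $J_{k'}\to J_k$, and $yH_{k'}=H_k$.

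It follows that the sequences $(\beta_a)$ of the two alternating words of length $m$ are reverses of each other. Under this reversal the labels $i_a$ match if $m$ is even, and $i,j$ are interchanged if $m$ is odd. Under our assumption the scalars in \eqref{eq:word} therefore agree.
\end{proof}

\section{Table of the rank one data}\label{sec:table}

We list the data entering \eqref{eq:t1}--\eqref{eq:t3} for the eight Satake diagrams of finite type and real rank one, in Bourbaki's numbering.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & Diagram & $(i,\tau i)$ & $\gamma_i$ & $u_i$ & Formula\\
\hline
AI$_1$ & $A_1$ & $(1,1)$ & $2$ & $1$ & \eqref{eq:t1}\\
\hline
AIII$_{11}$ & $A_1\times A_1$ & $(1,2)$ & $0$ & $1$ & \eqref{eq:t2}\\
AII$_3$ & $A_3$ & $(2,2)$ & $0$ & $s_1s_3$ & \eqref{eq:t2}\\
BII & $B_n$, $n\ge2$ & $(1,1)$ & $0$ & $s_2\cdots s_n\cdots s_2$ & \eqref{eq:t2}\\
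DII & $D_n$, $n\ge4$ & $(1,1)$ & $0$ & $s_2\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_2$ & \eqref{eq:t2}\\
\hline
AIV & $A_n$, $n\ge2$ & $(1,n)$ & $-1$ & $s_{n-1}\cdots s_2$ & \eqref{eq:t3}\\
CII & $C_n$, $n\ge3$ & $(2,2)$ & $-1$ & $s_1s_3\cdots s_n\cdots s_3$ & \eqref{eq:t3}\\
FII & $F_4$ & $(4,4)$ & $-1$ & $s_3s_2s_1s_3s_2s_3$ & \eqref{eq:t3}\\
\hline
\end{tabular}
\end{center}
\medskip

\end{document}
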